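\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\fhw}{\mathsf{fhw}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\subw}{\mathsf{subw}}
\newcommand{\cost}{\operatorname{cost}}

\title{A Short Proof of the Width Bounds for\\
Sparse-Incidence and Bounded-Independence Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lanzinger's theorem that every hypergraph $H$ with $a=\max\{2,\adw(H)\}$ satisfies
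\[
 \fhw(H)=O(\mu(H)\,a\log a),\qquad
 \fhw(H)=O(\max\{1,\log\alpha(H)\}\,a\log a).
\]
Here $\fhw$ is fractional hypertree width, $\adw$ is adaptive width, $\mu$ is incidence degeneracy and $\alpha$ is the primal independence number. The original proof invokes the balanced-separator rounding theorem of Korchemna, Lokshtanov, Saurabh, Surianarayanan, and Xue [FOCS 2024], which is proved by ball growing. Ours rounds no balanced separator and grows no balls. It takes a set of $O(a)$ centres and repeatedly discards half of them. Only linear programming duality and the Helly property of subtrees are assumed. We also note that the first bound holds for generalised hypertree width, and that its factor $\log a$ cannot be dropped.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How hard it is to find a homomorphism from a relational structure $A$ to a structure $B$ depends on the hypergraph formed by the tuples of the pattern $A$. For patterns of bounded arity, Grohe~\cite{Grohe07} showed that treewidth governs both polynomial-time solvability and fixed-parameter tractability. For unbounded arity, different measures take over the two roles. Bounded fractional hypertree width ($\fhw$) gives polynomial time~\cite{GM14,Marx10}. Bounded submodular width ($\subw$), or equivalently bounded adaptive width ($\adw$), gives fixed-parameter tractability~\cite{Marx11,Marx13}. Together with generalised hypertree width ($\ghw$), these measures satisfy
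\[
 \adw(H)\le\subw(H)\le\fhw(H)\le\ghw(H).
\]

No function of $\adw$ bounds $\fhw$ on all hypergraphs~\cite{Marx11}. After results for degree two and for related restrictions~\cite{Lan22,Lan26a}, Lanzinger~\cite[Theorem~1.1]{Lan26b} obtained the following converse. It involves the degeneracy $\mu(H)$ of the incidence graph and the independence number $\alpha(H)$ of the primal graph.

\begin{theorem}[Lanzinger]
\label{thm:main}
There is a universal constant $C$ such that every hypergraph $H$ satisfies
\[
 \fhw(H)\le C\lambda\,a\log a,
\]
where $a=\max\{2,\adw(H)\}$ and $\lambda=\min\bigl\{\mu(H),\max\{1,\log\alpha(H)\}\bigr\}$.
\end{theorem}

This form contains both bounds of~\cite{Lan26b}, as well as the case $\adw(H)<2$. It is the structural result from which that paper derives the collapse of $\mathsf{FPT}$ and $\mathsf{PTIME}$ on pattern classes of bounded $\mu$ or $\alpha$.

The proof in~\cite{Lan26b} applies a minimax theorem to the convex set of fractional balanced separators. It then cites the rounding theorem of Korchemna et al.~\cite[Theorem~5.6]{KLSSX24} to make a separator integral, and a lemma of Marx~\cite{Marx11} to assemble a decomposition. Most of the work lies in the rounding theorem, which combines ball growing in the style of Leighton and Rao~\cite{LR99} with a second rounding procedure for separators between two sets. We prove Theorem~\ref{thm:main} from the definitions, with $C=2400$, and use none of these results.

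\paragraph{Halving in place of ball growing.}
If $\fhw(H)$ is large, some weighting $\gamma$ of the edges is hard to separate. Adaptive width provides vertex lengths under which every single vertex is far from the edges on $\gamma$-average. Yet some set of $O(a)$ \emph{centres} is close to the edges on average. Split the centres into two halves, and keep one that contains a nearest centre for at least half of the weight. The resulting increase in distance is a Lipschitz function that vanishes on half of the weight. Its level sets have cheap boundaries, and $\gamma$ is hard to separate, so the average increase is small. After $O(\log a)$ rounds a single centre remains and is still close to the edges, a contradiction.

\paragraph{Organisation of the paper.}
Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:consequences} adds two observations that the proof does not need. Section~\ref{sec:related} says which ideas come from earlier work, and Section~\ref{sec:conclusion} ends with open problems.

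\section{Preliminaries}
\label{sec:preliminaries}

We write $\log$ for the binary logarithm. For a function $g$ and a finite set $X$, we put $g(X)=\sum_{x\in X}g(x)$.

\subsection{Hypergraphs}

A hypergraph $H=(V,E)$ is finite and nonempty, its edges are nonempty, and they cover $V$. For $K\subseteq V$, let $E_K$ be the set of edges that meet $K$. Two vertices are adjacent in the \emph{primal graph} $G$ if they share an edge. Paths, connected sets and components are taken in $G$, and $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$. A single vertex counts as a path, and we identify a path with its vertex set. Let $\alpha=\alpha(H)$ be the independence number of $G$. An induced path has at most $2\alpha$ vertices, and at most two of them lie in any one edge.

The \emph{incidence graph} joins $v\in V$ to $e\in E$ when $v\in e$. Its degeneracy $\mu=\mu(H)$ is the least integer such that each of its nonempty subgraphs has a node of degree at most $\mu$. Deleting such nodes one at a time, and directing the remaining incidences away from the deleted node, gives an orientation with all out-degrees at most $\mu$.

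\subsection{Covers and Widths}

An \emph{edge weighting} is a map $y:E\to\R_{\ge0}$, and we write $\hat y(v)=\sum_{e\ni v}y(e)$. It \emph{covers} $X\subseteq V$ if $\hat y(v)\ge1$ for all $v\in X$. Let $\rho^*(X)$ be the least value of $y(E)$ over such covers, and let $\rho(X)$ be the least number of edges whose union contains $X$. Both functions are monotone and subadditive, and both equal $1$ on singletons.

A \emph{tree decomposition} of a graph or hypergraph assigns vertex sets, called bags, to the nodes of a tree. Each edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Consequently, the nodes whose bags meet a connected set also form a subtree. Pairwise intersecting subtrees of a tree have a common node (the \emph{Helly property}). Hence every clique lies in a bag, and $H$ and $G$ have the same tree decompositions.

The \emph{$g$-width} of $H$ is the minimum, over its tree decompositions, of the largest value of $g$ on a bag. Then $\fhw(H)$ is the $\rho^*$-width and $\ghw(H)$ is the $\rho$-width. Finally, $\adw(H)$ is the supremum of the $w$-width over all $w:V\to\R_{\ge0}$ with $w(e)\le1$ for every $e\in E$.

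\section{Halving a Set of Centres}
\label{sec:proof}

Fix $H$, and let $a$ and $\lambda$ be as in Theorem~\ref{thm:main}. Section~\ref{sec:weightings} extracts one edge weighting from each of the two widths. Section~\ref{sec:distances} uses them to define the cost of a set of centres, and shows that one centre is expensive while $O(a)$ centres can be cheap. Section~\ref{sec:halving} shows that halving changes the cost only a little.

\subsection{Two Edge Weightings}
\label{sec:weightings}

Call an edge weighting $\gamma$ \emph{$k$-linked} if $\gamma(E)=k$ and, for every $S\subseteq V$ with $\rho^*(S)\le k$, some component $K$ of $G-S$ satisfies
\[
 \gamma(E\setminus E_K)\le\rho^*(S)+1.
\]
The usual top-down construction of a tree decomposition can only get stuck at such a weighting.

\begin{lemma}
\label{lem:linked}
If $k\ge1$ and $\fhw(H)>2k$, then $H$ has a $k$-linked weighting.
\end{lemma}

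\begin{proof}
Call $U\subseteq V$ \emph{good} if $G[U\cup N(U)]$ has a tree decomposition in which every bag has $\rho^*\le2k$ and some bag contains $N(U)$. The set $V$ is not good, and $N(V)=\emptyset$. So we can choose an inclusion-minimal $U$ that is not good and has $\rho^*(N(U))\le k-1$. The empty set is good, so there is some $u\in U$. Put $X=N(U)\cup\{u\}$. As $\rho^*(X)\le k$, some $\gamma$ with $\gamma(E)=k$ covers $X$.

Let $\rho^*(S)\le k$ and put $W=X\cup(S\cap U)$. Then $\rho^*(W)\le2k$, and each component $D$ of $G[U\setminus W]$ has $N(D)\subseteq W$. If all these components were good, we could attach their decompositions, at the bags containing $N(D)$, to a new bag $W$. Then $U$ would be good. Thus some $D$ is not good, and since $u\notin D$, minimality gives $\rho^*(N(D))>k-1$. Let $K$ be the component of $G-S$ that contains $D$. Every vertex of $N(D)\setminus S$ lies in $X\cap K$, so
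\[
 k-1<\rho^*(S)+\rho^*(X\cap K)\le\rho^*(S)+\gamma(E_K).\qedhere
\]
\end{proof}

A set $S\subseteq V$ is \emph{$\gamma$-balanced} if $\gamma(E_K)\le\gamma(E)/2$ for every component $K$ of $G-S$. The next lemma is our only use of adaptive width.

\begin{lemma}
\label{lem:random}
For every edge weighting $\gamma$ there are a random $\gamma$-balanced set $S$ and an edge weighting $y$ such that $y(E)\le a$ and $\Pr[v\in S]\le\hat y(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
Every tree decomposition has a $\gamma$-balanced bag. Indeed, any two connected sets $K$ with $\gamma(E_K)>\gamma(E)/2$ meet a common edge, and hence a common bag. By the Helly property one bag meets all such sets, and this bag is $\gamma$-balanced.

Now minimise $y(E)$ over edge weightings $y$ and probability distributions $\pi$ on the $\gamma$-balanced sets, subject to $\sum_{S\ni v}\pi(S)\le\hat y(v)$ for all $v$. This linear program is feasible. Its dual maximises $\tau$ over $w:V\to\R_{\ge0}$, subject to $w(e)\le1$ for all edges $e$ and $\tau\le w(S)$ for all $\gamma$-balanced $S$. For any such $w$, some tree decomposition has all bags of $w$-weight at most $a$, and one of these bags is $\gamma$-balanced. So the optimum is at most $a$.
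\end{proof}

\subsection{The Cost of a Set of Centres}
\label{sec:distances}

For the rest of Section~\ref{sec:proof}, let $k\ge16a$, let $\gamma$ be $k$-linked, and let $y$ be given by Lemma~\ref{lem:random}. Assign to each vertex the \emph{length}
\[
 \ell(v)=\max\{0,\hat y(v)-\delta\},\qquad\text{where }\delta=\frac1{16\alpha}.
\]
For a nonempty $A\subseteq V$ and an edge $e$, define
\[
 d(A,e)=\min\bigl(\{1\}\cup\{\ell(P)\mid P\text{ is a path from }A\text{ to }e\}\bigr),
 \qquad
 \cost(A)=\sum_{e\in E}\gamma(e)\,d(A,e).
\]

\begin{lemma}
\label{lem:single}
Every vertex $z$ has $\cost(\{z\})\ge3k/8$.
\end{lemma}

\begin{proof}
Let $S$ be the random set of Lemma~\ref{lem:random}. Let $K$ be the component of $z$ in $G-S$, with $K=\emptyset$ if $z\in S$. If $d(\{z\},e)<1$, this distance is attained by an induced path $P$, and $S$ meets $P$ with probability at most $\hat y(P)\le\ell(P)+2\alpha\delta=\ell(P)+1/8$. Therefore
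\[
 \Pr[e\in E_K]\ge7/8-d(\{z\},e),
\]
which is trivially true also when $d(\{z\},e)=1$. Multiply by $\gamma(e)$ and sum over $e$. Since always $\gamma(E_K)\le k/2$, we get $k/2\ge7k/8-\cost(\{z\})$.
\end{proof}

\begin{lemma}
\label{lem:net}
Some nonempty $A\subseteq V$ has $|A|\le32a$ and $\cost(A)\le k/4+17a$.
\end{lemma}

\begin{proof}
The set $Z=\{v\mid\ell(v)>1/16\}$ is covered by $16y$, so $\rho^*(Z)\le16a$. As $\gamma$ is $k$-linked, a component $K$ of $G-Z$ has $\gamma(E\setminus E_K)\le16a+1$. Choose a maximal $A\subseteq K$ such that every path in $K$ between two distinct members of $A$ has length greater than $1/4$. Every vertex of $K$ is then joined to $A$ by a path of length at most $1/4$, so $\cost(A)\le k/4+16a+1$.

To bound $|A|$, we may assume $|A|\ge2$. For each $z\in A$, follow an induced path in $K$ from $z$ to another member of $A$, and stop as soon as the length exceeds $1/16$. This gives an induced path $P_z$ with $1/16<\ell(P_z)\le1/8$. No edge meets two of these paths, since their starting points would then be joined in $K$ by a path of length at most $1/4$. So the paths are disjoint, and each edge contains at most two vertices of their union. Hence
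\[
 |A|/16\le\sum_{z\in A}\hat y(P_z)\le2y(E)\le2a.\qedhere
\]
\end{proof}

\subsection{Level Sets and Halving}
\label{sec:halving}

Call $p:E\to[0,1]$ \emph{Lipschitz} if $|p(e)-p(f)|\le\ell(v)$ whenever $v\in e\cap f$. Each function $d(A,\cdot)$ is Lipschitz, because a path ending in $e$ either contains $v$ or can be extended by $v$. For $F\subseteq E$, let $\partial F$ be the set of vertices that lie both in an edge of $F$ and in an edge outside $F$. The parameter $\lambda$ enters through the following estimate.

\begin{lemma}
\label{lem:levels}
Let $p$ be Lipschitz and let $F_t=\{e\mid p(e)>t\}$. Then $\int_0^1\rho^*(\partial F_t)\,dt\le8\lambda a$.
\end{lemma}

\begin{proof}
A vertex $v\in\partial F_t$ lies in edges $f,g$ with $p(f)\le t<p(g)$. Thus $\ell(v)>0$, and every edge $e\ni v$ satisfies
\begin{equation}
 |p(e)-t|\le\ell(v)=\hat y(v)-\delta.
 \label{eq:near}
\end{equation}

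\emph{Independence.} By \eqref{eq:near}, the weighting $e\mapsto y(e)/(|p(e)-t|+\delta)$ covers $\partial F_t$. The integral is therefore at most
\[
 2y(E)\int_0^1\frac{ds}{s+\delta}\le2a\ln(1+16\alpha)\le8a\max\{1,\log\alpha\}.
\]

\emph{Degeneracy.} Orient the incidence graph with out-degrees at most $\mu$. For each vertex $v$, choose an edge $e_v\ni v$ of largest $y$-weight, and put
\[
 r(e)=\mu\,y(e)+\sum_{v:\,e_v=e}\ \sum_{f\to v}y(f).
\]
Since $v$ has at most $\mu$ out-neighbours, $\hat y(v)\le r(e_v)$. Since each edge $f$ has at most $\mu$ out-neighbours, $r(E)\le2\mu a$. By \eqref{eq:near}, the edges $e$ with $|p(e)-t|\le r(e)$ cover $\partial F_t$. An edge $e$ is used for an interval of values $t$ of length at most $2r(e)$, so the integral is at most $4\mu a$.
\end{proof}

We now come to the step that replaces ball growing.

\begin{lemma}
\label{lem:halving}
Every $A\subseteq V$ with $|A|\ge2$ has a nonempty subset $A'$ with $|A'|\le\lceil|A|/2\rceil$ and $\cost(A')\le\cost(A)+17\lambda a$.
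\end{lemma}

\begin{proof}
Split $A$ into two parts as evenly as possible. For each edge $e$, at least one of the parts attains $d(A,e)$. So for one part $A'$, the edges with $d(A',e)>d(A,e)$ have $\gamma$-weight at most $k/2$. The function
\[
 p(e)=\tfrac12\bigl(d(A',e)-d(A,e)\bigr)
\]
is Lipschitz, and its level sets $F_t=\{e\mid p(e)>t\}$ satisfy $\gamma(F_t)\le k/2$ for $t\ge0$.

We claim that $\gamma(F_t)\le\rho^*(\partial F_t)+1$. This is clear if $\rho^*(\partial F_t)>k$. Otherwise, let $K$ be the component of $G-\partial F_t$ given by $k$-linkedness. As $K$ is connected and avoids $\partial F_t$, the edges meeting $K$ are all inside or all outside $F_t$. So $E\setminus E_K$ contains $F_t$ or its complement. Both have weight at least $\gamma(F_t)$, which proves the claim. Lemma~\ref{lem:levels} now gives
\[
 \cost(A')-\cost(A)=2\sum_{e\in E}\gamma(e)p(e)=2\int_0^1\gamma(F_t)\,dt\le16\lambda a+2\le17\lambda a.\qedhere
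\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=1200\lambda a\log a$ and suppose that $\fhw(H)>2k$. Lemma~\ref{lem:linked} gives a $k$-linked weighting, so the preceding lemmas apply. Start with the set of Lemma~\ref{lem:net}. At most $\lceil\log(32a)\rceil\le7\log a$ applications of Lemma~\ref{lem:halving} reduce it to a single vertex $z$, and
\[
 \cost(\{z\})\le\frac k4+17a+119\lambda a\log a\le\frac k4+136\lambda a\log a<\frac{3k}8.
\]
This contradicts Lemma~\ref{lem:single}. Hence $\fhw(H)\le2400\lambda a\log a$.
\end{proof}

\section{Integral Covers and the Logarithmic Factor}
\label{sec:consequences}

The covers in the degeneracy case of Lemma~\ref{lem:levels} consist of whole edges. This strengthens the first bound at no extra cost.

\begin{corollary}
\label{cor:ghw}
Every hypergraph $H$ satisfies $\ghw(H)=O(\mu(H)\,a\log a)$.
\end{corollary}

\begin{proof}
Repeat Section~\ref{sec:proof} with $\rho$ in place of $\rho^*$ and $\mu$ in place of $\lambda$. In Lemma~\ref{lem:linked}, choose $\gamma$ to be at least $1$ on the edges of a minimum integral cover of $X$, so that $\rho(X\cap K)\le\gamma(E_K)$. In Lemma~\ref{lem:net}, cover $Z$ by the at most $32\mu a$ edges with $r(e)>1/16$, where $r$ is as in the proof of Lemma~\ref{lem:levels}. The term $17a$ becomes $33\mu a$, which affects only the constant in the choice of $k$.
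\end{proof}

Lanzinger~\cite{Lan26b} leaves open whether $\fhw(H)=O(\mu(H)\adw(H))$. The following example shows that a factor of order at least $\sqrt{\log a}$ is needed, already for $\mu\le2$. We use a standard consequence of Harper's vertex-isoperimetric theorem~\cite{Harper66}: in the $n$-dimensional hypercube $Q_n$, every set of between $2^{n-2}$ and $2^{n-1}$ points has $\Omega(2^n/\sqrt n)$ neighbours outside it.

\begin{proposition}
\label{prop:cube}
For $n\ge2$, let the vertices of $H_n$ be the edges of $Q_n$, and let the edges of $H_n$ be the stars at the points of $Q_n$. Then $\mu(H_n)\le2$, $\adw(H_n)=O(2^n/n)$ and $\fhw(H_n)=\Omega(2^n/\sqrt n)$.
\end{proposition}

\begin{proof}
Each cube edge lies in two stars, so $\mu(H_n)\le2$. Let $w$ give every star weight at most $1$. The cube edges inside a $j$-dimensional subcube weigh at most $2^{j-1}$ in total, so those in some direction weigh at most $2^{j-1}/j$. Cutting them splits the subcube in two. Starting from $Q_n$, this recursion defines a binary tree whose leaves are the points. Put into each bag the cuts made at that node and at its ancestors. Every cube edge is cut exactly once and every star lies in a leaf bag, so this is a tree decomposition. Its $w$-width is at most $\sum_{j=1}^n2^{j-1}/j=O(2^n/n)$.

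For the lower bound, let $\gamma\equiv1$. As in Lemma~\ref{lem:random}, any tree decomposition has a $\gamma$-balanced bag $S$. Take an optimal fractional cover of $S$, and let $W$ be the set of points whose stars have weight at least $1/2$. Then $|W|\le2\rho^*(S)$, and every cube edge in $S$ has an end in $W$. By balance, each component of $Q_n-W$ has at most $2^{n-1}$ points. Unless $|W|>2^{n-2}$, some union of components has between $2^{n-2}$ and $2^{n-1}$ points, and its outside neighbours lie in $W$. In both cases $|W|=\Omega(2^n/\sqrt n)$.
\end{proof}

\section{Relation to Earlier Work}
\label{sec:related}

\paragraph{What is inherited.}
The idea that duality turns adaptive width into a cheap fractional separator is Lanzinger's~\cite{Lan26b}. Lemmas~\ref{lem:random} and~\ref{lem:single} express it through one finite linear program. Lemma~\ref{lem:linked} is the recursion of Robertson and Seymour~\cite{RS95}, which Marx adapted to fractional covers~\cite{Marx10,Marx11}. Lemma~\ref{lem:levels} is a condensed form of the two-set rounding of Korchemna et al.~\cite{KLSSX24}. Cutting at a random level, rescaling the cover, discarding lengths of order $1/\alpha$ and exploiting a degeneracy order all come from there. The packing in Lemma~\ref{lem:net} plays the role of the lower bound on the volume of a ball in ball-growing arguments.

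\paragraph{What is different.}
The rounding in~\cite{KLSSX24} and its later adaptations~\cite{CEL25,CCEL26,SR26} follow the Leighton--Rao scheme. There one selects a cheap layer around a ball, cuts the ball off, repeats in what remains, and charges the layers to the removed volume. We work throughout with one hypergraph and one length function, and Lemma~\ref{lem:halving} accounts for the factor $\log a$. Since Lemma~\ref{lem:linked} constrains unbalanced cuts as well, we never have to combine cuts into a balanced separator.

Distances to sets of geometrically varying sizes are familiar from Bourgain's embedding~\cite{Bourgain85}, and Rabinovich~\cite{Rab08} studied the average distortion of Lipschitz maps to the line. Lemma~\ref{lem:halving} is a deterministic relative of these arguments, and it also resembles the reverse greedy algorithm for medians~\cite{CKY06}. We are not aware of an earlier use of it in this form. For a different purpose, \cite{Lan26b} finds a point of small total distance by ball growing. Finally, Corollary~\ref{cor:ghw} extends the bounded-edge-excess case of~\cite{Lan26a}, and the hypercube is a known source of $\sqrt{\log}$ gaps for vertex cuts~\cite{FHL08}.

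\section{Conclusion}
\label{sec:conclusion}

We proved both bounds of Theorem~\ref{thm:main} by one argument, in which each factor has a visible source. A halving round costs $O(\lambda a)$, and there are $O(\log a)$ rounds.

\subsection{Open Problems}

\paragraph{The exact loss.}
Under bounded incidence degeneracy, the worst ratio $\fhw/\adw$ has order between $\sqrt{\log a}$ and $\log a$. Which order is correct? Proposition~\ref{prop:cube} also does not decide whether $\fhw(H)=O(a\max\{1,\log\alpha(H)\})$.

\paragraph{Other classes.}
Halving needs only the integral estimate of Lemma~\ref{lem:levels}. Which other structural restrictions give such an estimate?

\end{document}
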